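\documentclass[aps,pra,twocolumn,10pt,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Optimal tune-out lattices and the photon-scattering limit of spin-dependent potentials for $^{87}$Rb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the tune-out condition of a spin-dependent optical lattice from isolated wavelengths to light of any spectrum and polarization, and find the least photon scattering at a given lattice depth. Two circularly polarized standing waves on opposite sides of the D1 line reach this minimum for the tuned-out state. They tune out $|2,2\rangle$ of $^{87}$Rb with $\sigma^+$ light, for which no tune-out wavelength exists. Compared with the tune-out wavelength at 785.1 nm, this state scatters three times less at no cost to trapped $|1,1\rangle$ atoms, and arbitrarily less in the ideal model if the trapped atoms may scatter more. We then prove a non-perturbative bound for arbitrary light pulses and microwave dressing. For static potentials it reads $|U_a-U_b|\le\sqrt{2/3}\,(\Delta/\Gamma)\hbar\sqrt{\gamma_a\gamma_b}$, up to corrections of $10^{-3}$. Here $\Delta$ is the fine-structure splitting, $\Gamma$ is the linewidth, and $\gamma_{a,b}$ are the scattering rates of the two spin states. The constant is the best possible, and the two-color lattice approaches it.
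\end{abstract}

\maketitle

\section{Introduction}

Spin-dependent optical lattices give the hyperfine states of one atomic species different periodic potentials. They have been used for coherent transport~\cite{Mandel}, matter-wave emission~\cite{Krinner} and twisted-bilayer lattices~\cite{Meng}, and proposed for thermometry~\cite{McKay}. Many applications require that one state, the spectator, feel no lattice while another, the target, is trapped. Both states scatter photons. In alkali atoms this cannot be cured by detuning further from the D lines, because the vector shift falls as fast as the scattering rate~\cite{McKay}.

The usual way to free the spectator is a tune-out wavelength~\cite{LeBlanc,Arora}. The scalar tune-out wavelengths of $^{87}$Rb are known very accurately~\cite{Leonard,Schmidt}. Wen \textit{et al.}~\cite{Wen} balanced the scalar shift against the vector shift and measured the resulting wavelengths for three sublevels. They obtained 785.146(12) nm for $|2,2\rangle$ in $\sigma^-$ light and found none for $\sigma^+$ light. Fallon \textit{et al.}~\cite{Fallon} later measured the $\sigma^-$ wavelength with sub-picometer uncertainty. Photon scattering has been compared among single-frequency lattices~\cite{LeBlanc,McKay} and minimized over the detuning of Raman beams~\cite{Wineland}. Two colors have been proposed for species-selective traps~\cite{Onofrio}, but were set aside for lattices because their periods differ~\cite{LeBlanc}. To our knowledge, the best tune-out lattice among all light fields has not been determined.

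In this paper we construct a family of two-color tune-out lattices that contains the wavelengths of Ref.~\cite{Wen} as limiting cases and scatters less light. We find the exact trade-off between spectator and target scattering for every pair of sublevels and every weak field. We then derive a sharp bound that needs no weak-field assumption. The work is analytical, and all predicted numbers come from the closed formulas below.

\section{Theory}

\subsection{AC Stark shift and photon scattering}

Let $\Delta=\omega_{D2}-\omega_{D1}$, let $\Gamma$ be the decay rate of the $5P$ levels, and let $\omega_0$ be the D-line frequency. We describe a light frequency by its detunings from the two lines,
\begin{equation}
x=\Delta/\delta_{D2},\qquad y=\Delta/\delta_{D1},\qquad x-y=xy .
\label{xy}
\end{equation}
Its intensity $I$ enters through the energy $u=\pi c^2\Gamma I/(2\omega_0^3\Delta)$. Its helicity along the bias field is $q=(I_+-I_-)/I$, where $I_\pm$ are the $\sigma^\pm$ intensities. For a single beam, $q=\xi\cos\phi$ in the notation of Ref.~\cite{Wen}. A ground sublevel $j$ enters through $s_j=g_Fm_F$, which is $0$, $\pm\frac12$ or $\pm1$ in $^{87}$Rb. The light shift and scattering rate are~\cite{Grimm,LeBlanc}
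\begin{align}
U_j&=\sum_\omega u\,[(2+qs_j)x+(1-qs_j)y],\label{U}\\
\gamma_j&=\frac{\Gamma}{\hbar\Delta}\sum_\omega u\,[(2+qs_j)x^2+(1-qs_j)y^2].\label{gam}
\end{align}
These formulas hold to first order in intensity, for detunings large compared with the hyperfine splittings and small compared with $\omega_0$. The bias field must preserve the sublevels, and no beat note may be resonant with a ground-state splitting. We use this model in Secs.~II\,A--II\,C.

For a spectator $a$ and a target $b$ with $s_a\ne s_b$, Eqs.~(\ref{xy}) and (\ref{U}) give
\begin{equation}
U_b-U_a=(s_b-s_a)\sum_\omega u\,q\,xy .
\label{diff}
\end{equation}
Let each frequency be any superposition of propagating plane waves. We separate the mean of $u^\pm=u(1\pm q)/2$ and its Fourier component at the lattice wave vector $\bm G$,
\begin{equation}
u^\pm(\bm r)=w^\pm+{\rm Re}\,(m^\pm e^{i\bm G\cdot\bm r})+\cdots .
\end{equation}
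These coefficients satisfy
\begin{equation}
|m^\pm|\le w^\pm .
\label{contrast}
\end{equation}
To see this, note that $u^\pm$ is a positive combination of the squared $\sigma^\pm$ and $\pi$ components of the field. A line meets the sphere $|\bm k|=\omega/c$ at most twice, so each plane wave belongs to at most one pair whose wave vectors differ by $\bm G$. Summing $2|E_1E_2|\le|E_1|^2+|E_2|^2$ over these pairs gives Eq.~(\ref{contrast}).

We call the field a tune-out lattice if $U_a$ has no component at $\bm G$. The peak-to-peak depth for the target is then
\begin{equation}
V=2|s_a-s_b|\,\Big|\sum_\omega(m^+-m^-)\,xy\Big| .
\label{V}
\end{equation}
We compare lattices of equal depth through their spatially averaged rates $\bar\gamma_j$, in units of
\begin{equation}
\gamma_0=\frac{\Gamma V}{\hbar\Delta\,|s_a-s_b|}.
\end{equation}
The average is the rate seen by the delocalized spectator. In a standing wave it also sets the recoil heating of the target, which does not depend on position~\cite{Gordon,McKay}.

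\subsection{Two-color tune-out lattice}

Choose $r>1$ and take a blue color B and a red color R with
\begin{equation}
\delta_{D1}^{B}=\frac{\Delta}{r+1},\qquad \delta_{D1}^{R}=-\frac{\Delta}{r-1}.
\label{colors}
\end{equation}
Then $(x,y)_B=(r+1)(-1/r,1)$ and $(x,y)_R=-(r-1)(1/r,1)$, so both colors have $|y/x|=r$. Give them the same helicity $q$, write $p_j=qs_j$, and displace them by half a period,
\begin{equation}
u_B=2w_B\cos^2kz,\qquad u_R=2w_R\sin^2kz .
\end{equation}
Here we neglect the small difference between their wave numbers. It is treated in Sec.~III. The spectator potential is
\begin{align}
U_a=-\frac{2}{r}\big\{&w_B(r+1)[2+p_a-(1-p_a)r]\cos^2kz\nonumber\\
+\,&w_R(r-1)[2+p_a+(1-p_a)r]\sin^2kz\big\},
\label{Ua}
\end{align}
which is independent of $z$ when
\begin{equation}
\frac{w_R}{w_B}=\frac{r+1}{r-1}\;\frac{2+p_a-(1-p_a)r}{2+p_a+(1-p_a)r}.
\label{ratio}
\end{equation}
This is the two-color tune-out condition. It can be met whenever $r\le r_a\equiv(2+p_a)/(1-p_a)$.

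The product $xy$ has opposite signs for the two colors. Their displaced patterns therefore add in Eq.~(\ref{diff}), and
\begin{equation}
V=2|p_a-p_b|\,Q,\quad Q=\frac{w_B(r+1)^2+w_R(r-1)^2}{r}.
\end{equation}
Both colors have $x^2=|xy|/r$ and $y^2=r|xy|$, so Eq.~(\ref{gam}) is also proportional to $Q$. Eliminating $Q$ gives
\begin{equation}
\bar\gamma_j=\frac{\gamma_0}{2|q|}\left[\frac{2+p_j}{r}+(1-p_j)\,r\right],\qquad j=a,b .
\label{rates}
\end{equation}
We distinguish three cases, all with $|q|=1$.

For case 1, $r=r_a$ and $w_R=0$. Color B is then used alone, and any $r>0$ is allowed. This is the single tune-out wavelength of Refs.~\cite{LeBlanc,Wen}. Equation~(\ref{rates}) gives
\begin{equation}
\bar\gamma_a=\tfrac32\gamma_0
\label{single}
\end{equation}
for every sublevel and for either helicity at which the wavelength exists.

For case 2, $p_a=0$ or $\frac12$ and $r=\sqrt{r_a}$. Equation~(\ref{ratio}) then requires equal intensities, and $\bar\gamma_a=\gamma_0\sqrt{(2+p_a)(1-p_a)}$.

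For case 3, $p_a=1$, as for $|2,2\rangle$ in $\sigma^+$ light. This state is dark on the D1 line and has no tune-out wavelength. With two colors every $r>1$ works, and
\begin{equation}
\frac{w_R}{w_B}=\frac{r+1}{r-1},\qquad \bar\gamma_a=\frac{3\gamma_0}{2r}.
\label{stretched}
\end{equation}
The spectator scatters $r$ times less than in case 1. Its remaining scattering is on the closed transition to $|F'=3,m_F'=3\rangle$ and leaves the spin unchanged. In case 1 the elastic amplitude vanishes together with $U_a$, so every scattered photon changes the sublevel.

When $r>r_a$, color R can be replaced by a linearly polarized lattice detuned by $\delta_c\gg\Delta$ to the blue of D2. This light does not contribute to Eq.~(\ref{diff}). It has $0<y<x$, hence $2x^2+y^2\le x(2x+y)$. Cancelling a spectator modulation of amplitude $A$ therefore adds at most
\begin{equation}
\Gamma A/(\hbar\delta_c)
\label{comp}
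\end{equation}
to each rate in Eq.~(\ref{rates}).

\subsection{Least scattering in weak fields}

Give the spectator a weight $\mu\in[0,1]$, and put $\bar s=\mu s_a+(1-\mu)s_b$. Every tune-out lattice, with any number of frequencies and any polarizations, obeys
\begin{equation}
\mu\bar\gamma_a+(1-\mu)\bar\gamma_b\ge\gamma_0\sqrt{(2+|\bar s|)(1-|\bar s|)} .
\label{front}
\end{equation}
For every $\mu$ and every pair of sublevels, the right-hand side is the best possible.

To prove the inequality, use the linearity of Eq.~(\ref{gam}) in $s_j$. The left-hand side equals
\begin{equation}
\frac{\Gamma}{\hbar\Delta}\sum_{\omega,\pm}w^\pm\,[(2\pm\bar s)x^2+(1\mp\bar s)y^2].
\end{equation}
Each bracket is at least $2|xy|\sqrt{(2\pm\bar s)(1\mp\bar s)}$. Moreover
\begin{equation*}
(2\pm\bar s)(1\mp\bar s)=2\mp\bar s-\bar s^2\ge(2+|\bar s|)(1-|\bar s|).
\end{equation*}
Equations~(\ref{contrast}) and (\ref{V}) give $2\sum w^\pm|xy|\ge V/|s_a-s_b|$, and Eq.~(\ref{front}) follows.

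To reach it, choose $q=\pm1$ with $q\bar s\ge0$, and
\begin{equation}
r=r_*\equiv\sqrt{(2+|\bar s|)/(1-|\bar s|)} .
\end{equation}
Equation~(\ref{rates}) then gives equality. If $r_*\le r_a$, the two-color lattice attains the bound. Otherwise color B with a compensating lattice approaches it, since the excess~(\ref{comp}) vanishes as $\delta_c$ grows. For $|\bar s|=1$ we let $r\to\infty$. Tune-out lattices can be superposed, so the attainable rates form a convex set. Equation~(\ref{front}) thus determines the whole trade-off curve.

The choice $\mu=1$ shows that cases 2 and 3 give the least spectator scattering. The choice $\mu=\frac12$ corresponds to the figure of merit of Ref.~\cite{LeBlanc}. For $\bar s=0$ we recover the detuning $(\sqrt2-1)\Delta$ known to be optimal for Raman beams~\cite{Wineland}.

The gain in case 3 requires a second frequency. With one frequency and $s_a=1$, the tune-out condition is $3xm^++(x+2y)m^-=0$. Hence $m^+=\zeta(x+2y)$ and $m^-=-3\zeta x$ for some $\zeta$. Put $t=y/x$. Equations~(\ref{gam}), (\ref{contrast}) and (\ref{V}) give
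\begin{equation}
\frac{\bar\gamma_a}{\gamma_0}\ge\frac{3(|1+2t|+1+2t^2)}{4|t(2+t)|}\ge\frac{3(1+t+t^2)}{2|t(2+t)|}\ge\frac{3\sqrt3}{4}.
\end{equation}
The last step follows from the identity
\begin{equation*}
4(1+t+t^2)^2-3t^2(2+t)^2=(2+2t-t^2)^2 .
\end{equation*}
No polarization pattern at a single wavelength therefore improves on Eq.~(\ref{single}) for $|2,2\rangle$ by more than a factor $2/\sqrt3\approx1.15$.

\subsection{Limit for arbitrary fields}

Equation~(\ref{front}) does not cover resonant light, strong pulses, Raman resonances or microwave dressing. We now include all of these. The method is to bound how fast an overlap can change in terms of the excited amplitudes. Arguments of this type are known for absorption measurements~\cite{Mitchison} and two-qubit gates~\cite{Wesenberg}, and related limits hold for dispersive detection~\cite{Hope}. The new ingredient is the sharp spin-orbit inequality~(\ref{lemma}).

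We keep the $5S$ orbital $|g\rangle$, the three $5P$ orbitals with projector $\Pi$, the electron and nuclear spins, and the atomic motion. The Hamiltonian is
\begin{equation}
H=H_{\rm orb}(t)+H_{\rm spin}(t)+\hbar\,\Pi\left(\tfrac23\Delta\,\bm L\cdot\bm S+W\right)\Pi .
\label{H}
\end{equation}
The term $H_{\rm orb}$ is any operator that does not act on the spins. It contains the kinetic energy, the trap, the orbital energies and the dipole coupling to an arbitrary field $\bm E(\bm r,t)$. As in Eq.~(\ref{U}), this takes the D-line strengths in the ratio 2:1; the measured ratio is 1.992~\cite{Leonard}. The term $H_{\rm spin}$ is any operator on the spins alone. It contains the ground-state hyperfine interaction and uniform static, rf and microwave magnetic fields. Finally, $\hbar W$ is the difference between the $5P$ and $5S$ hyperfine interactions. The width $\omega_h$ of the spectrum of $W$ is about $10^{-3}\Delta$ in $^{87}$Rb.

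Let $|a(t)\rangle$ and $|b(t)\rangle$ be any two normalized spin states evolving under $H_{\rm spin}$, and put $X=|a(t)\rangle\langle b(t)|$. Prepare the atom in $|g\rangle|j(0)\rangle$, with the same motional state for $j=a$ and $j=b$. Until a photon is emitted, its state $\psi_j$ evolves under $H-i\hbar\Gamma\Pi/2$. The probability of at least one emission by time $\tau$ is exactly
\begin{equation}
N_j=1-\|\psi_j(\tau)\|^2=\Gamma\int_0^\tau\|\Pi\psi_j\|^2dt .
\label{N}
\end{equation}
The overlap $C(t)=\langle\psi_a|X|\psi_b\rangle$ starts at 1 and compares the action of the light on the two spin states. We claim that
\begin{equation}
|C(\tau)-1|\le\frac{K}{\Gamma}\sqrt{N_aN_b},\quad K=\sqrt{\tfrac23}\,\Delta+\omega_h+\Gamma .
\label{main}
\end{equation}

The proof rests on the following bound for $h=\bm L\cdot\bm S$ in the $5P$ manifold, valid for all $a$ and $b$:
\begin{equation}
\|[h,X]\|\le\kappa,\qquad\kappa=\sqrt{3/2}.
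\label{lemma}
\end{equation}
The eigenvalues of $h$ are $\frac12$ and $-1$, so $h^2=(1-h)/2$. The orbital operator $h_j=\langle j|h|j\rangle=\bm L\cdot\langle\bm S\rangle_j$ has its spectrum in $[-\frac12,\frac12]$. Write two arbitrary vectors as
\begin{equation*}
\varphi=\alpha\otimes a+f,\qquad \chi=\beta\otimes b+e,
\end{equation*}
where $\alpha$ and $\beta$ are orbital vectors, $f$ has no spin component along $a$, and $e$ has none along $b$. In the same way write
\begin{equation*}
h(\beta\otimes a)=h_a\beta\otimes a+f',\qquad h(\alpha\otimes b)=h_b\alpha\otimes b+e'.
\end{equation*}
Taking norms and using $h^2=(1-h)/2$ gives
\begin{equation*}
\|f'\|^2=\langle\beta|n(h_a)|\beta\rangle,\qquad \|e'\|^2=\langle\alpha|n(h_b)|\alpha\rangle,
\end{equation*}
with $n(v)=\frac12-\frac v2-v^2$. Since $X\chi=\beta\otimes a$ and $X^\dagger\varphi=\alpha\otimes b$,
\begin{equation}
\langle\varphi|[h,X]|\chi\rangle=\langle\alpha|h_a-h_b|\beta\rangle+\langle f|f'\rangle-\langle e'|e\rangle .
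\label{element}
\end{equation}
Whether or not $h_a$ and $h_b$ commute,
\begin{equation*}
h_a-h_b=(\tfrac12-h_b)(\tfrac12+h_a)-(\tfrac12+h_b)(\tfrac12-h_a).
\end{equation*}
Thus $\kappa$ times Eq.~(\ref{element}) is the scalar product of
\begin{align*}
\Phi&=\big((\tfrac12-h_b)\alpha,\;-\kappa(\tfrac12+h_b)\alpha,\;\kappa f,\;-e'\big),\\
\Psi&=\big(\kappa(\tfrac12+h_a)\beta,\;(\tfrac12-h_a)\beta,\;f',\;\kappa e\big).
\end{align*}
For $|v|\le\frac12$ we have
\begin{equation*}
(\tfrac12-v)^2+\kappa^2(\tfrac12+v)^2+n(v)=\tfrac98+\tfrac32v^2\le\kappa^2 .
\end{equation*}
Therefore $\|\Phi\|\le\kappa\|\varphi\|$ and $\|\Psi\|\le\kappa\|\chi\|$. The Cauchy-Schwarz inequality gives Eq.~(\ref{lemma}).

Now differentiate $C$. The operator $X$ commutes with $H_{\rm orb}$ and $\Pi$, and its own time dependence cancels the contribution of $H_{\rm spin}$. The applied fields drop out, leaving
\begin{equation}
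\dot C=\langle\Pi\psi_a|\,i\big[\tfrac23\Delta\,h+W,X\big]-\Gamma X\,|\Pi\psi_b\rangle .
\end{equation}
We have $\|X\|=1$, and $\|[W,X]\|\le\omega_h$ after subtracting from $W$ the midpoint of its spectrum. With Eq.~(\ref{lemma}) this gives $|\dot C|\le K\|\Pi\psi_a\|\,\|\Pi\psi_b\|$. Integrating over time and using the Cauchy-Schwarz inequality with Eq.~(\ref{N}) proves Eq.~(\ref{main}).

To express the result through potentials, hold the atom at one position. Suppose that a light sequence of duration $\tau$ returns
\begin{equation*}
\psi_j(\tau)=\sqrt{1-N_j}\,e^{-iU_j\tau/\hbar}\,|g\rangle|j(\tau)\rangle ,
\end{equation*}
and set $\gamma_j=N_j/\tau$. Then $C=\rho e^{i\Theta}$, with $\Theta=(U_a-U_b)\tau/\hbar$ and $\rho^2=(1-N_a)(1-N_b)$. Hence $|C-1|\ge2\sqrt\rho\,|\sin(\Theta/2)|$. Static potentials correspond to $|\Theta|\ll1$ and $N_j\ll1$ in each cycle; for continuous light we take a short, smoothly switched interval. In this limit Eq.~(\ref{main}) becomes
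\begin{equation}
|U_a-U_b|\le\sqrt{\tfrac23}\;\frac{\Delta}{\Gamma}\,\hbar\sqrt{\gamma_a\gamma_b},
\label{pot}
\end{equation}
where we have dropped $\omega_h$ and $\Gamma$ beside $\Delta$. In a lattice of depth $V$, $|U_a-U_b|$ reaches at least $V/2$ somewhere, so
\begin{equation}
\max_z\sqrt{\gamma_a\gamma_b}\ge\sqrt{\tfrac38}\;\frac{\Gamma V}{\hbar\Delta}.
\label{peak}
\end{equation}

Both constants are sharp. Take $a=|2,2\rangle$ and $b=|2,-2\rangle$ in case 3. Equation~(\ref{rates}) gives $\bar\gamma_a\bar\gamma_b=\frac32\gamma_0^2(1+1/2r^2)$, with $\gamma_0=\Gamma V/(2\hbar\Delta)$. At the antinodes of color B, both rates peak at $1+1/r$ times their means. The left side of Eq.~(\ref{peak}) therefore exceeds the right side by the factor
\begin{equation}
\left(1+\frac1r\right)\sqrt{1+\frac{1}{2r^2}}\;\longrightarrow\;1\qquad(r\to\infty).
\end{equation}
A smaller constant in Eq.~(\ref{pot}) would contradict this limit. The factor is 1.10 at $r=10$, whereas the single tune-out wavelength gives $2\sqrt3\approx3.46$.

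\section{Proposed experiment}

\begin{table*}
\caption{Calculated tune-out lattices of equal depth for the sublevels studied in Ref.~\cite{Wen}, from Eqs.~(\ref{colors}), (\ref{ratio}) and (\ref{rates}). Rows without $\lambda_R$ are single tune-out wavelengths. Every two-color row saturates Eq.~(\ref{front}) for some $\mu$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
Spectator&Target&$q$&$r$&$\lambda_B$ (nm)&$\lambda_R$ (nm)&$w_R/w_B$&$\bar\gamma_a/\gamma_0$&$\bar\gamma_b/\gamma_0$\\
\hline
$|2,2\rangle$&$|1,1\rangle$&$-1$&$1/2$&785.09&&0&1.500&2.625\\
&&$+1$&2&790.01&810.28&3&0.750&1.875\\
&&$+1$&3&791.24&802.56&2&0.500&2.500\\
&&$+1$&10&793.62&796.65&$11/9$&0.150&7.575\\
\hline
$|1,1\rangle$&$|1,0\rangle$&$-1$&5&792.48&&0&1.500&2.700\\
&&$+1$&1&787.54&&0&1.500&1.500\\
&&$-1$&$\sqrt5$&790.37&807.32&1&1.118&1.565\\
\hline
$|1,0\rangle$&$|1,1\rangle$&$-1$&2&790.01&&0&1.500&1.125\\
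&&$-1$&$\sqrt2$&788.81&832.96&1&1.414&1.237\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} lists designs for $^{87}$Rb. We use the line positions $12578.951$ and $12816.549$ cm$^{-1}$~\cite{Leonard} and $\Gamma=2\pi\times6.07$ MHz, so that $\Delta/\Gamma=1.17\times10^6$. The single-color rows reproduce the wavelengths calculated in Ref.~\cite{Wen}.

For a $|2,2\rangle$ spectator and a $|1,1\rangle$ target at $V=20E_r$, with $E_r=h\times3.67$ kHz, we have $\gamma_0=0.26$ s$^{-1}$. At 785.1 nm the two states scatter 0.39 and 0.69 photons per second. With $r=3$ the rates are 0.13 and 0.65 s$^{-1}$, and with $r=10$ they are 0.039 and 2.0 s$^{-1}$. Their product falls by up to a factor of 3.5. For an $m_F=0$ spectator, Eq.~(\ref{front}) shows instead that the scalar tune-out wavelength is already within about 6\% of the minimum.

The two periods can be matched exactly. Send color R along $\pm z$. Send the two circularly polarized B beams along $(\sin\theta,0,\pm\cos\theta)$, with $\cos\theta=\omega_R/\omega_B$. Their field is proportional to
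\begin{equation*}
(\cos\theta\,\hat{\bm x}+i\hat{\bm y})\cos kz-i\sin\theta\,\hat{\bm z}\sin kz,\qquad k=\omega_R/c .
\end{equation*}
It follows that
\begin{align*}
u_B&=w_B(1+\cos^2\theta\cos2kz),\\
u_Bq_B&=w_B\cos\theta\,(1+\cos2kz).
\end{align*}
Both are sinusoidal, so exact cancellation remains possible. With $\epsilon=1-\cos\theta$, Eqs.~(\ref{U})--(\ref{diff}) replace Eq.~(\ref{stretched}) by
\begin{align}
\frac{w_R}{w_B}&=(1-\epsilon)\,\frac{r+1}{r-1}\left[1+\frac{\epsilon(r-2)}{3}\right],\\
\frac{\bar\gamma_a}{\gamma_0}&=\frac{(r+1)[3+\epsilon(r^2-1)]}{D}\nonumber\\
&\quad+\frac{(1-\epsilon)(r-1)[3+\epsilon(r-2)]}{D},
\end{align}
where $D=2r(1-\epsilon)[2r+\epsilon(r-1)(r-2)/3]$. The tilt is $9.6^\circ$ for $r=3$ and $5.0^\circ$ for $r=10$. It raises $\bar\gamma_a$ by 3.5\% and 7\%, respectively.

The penalty from the tilt grows with $r$. It is avoided by keeping color B on axis and crossing the linearly polarized compensating beams instead. In case 3, Eq.~(\ref{comp}) then raises $\bar\gamma_a$ by a fraction less than $\Delta/\delta_c$ for every $r$. This variant also removes the uniform spectator shift left by Eq.~(\ref{Ua}).

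Polarization purity limits the gain in practice. If a fraction $\eta$ of the intensity has the wrong handedness, then $q=1-2\eta$. Minimizing Eq.~(\ref{rates}) for $|2,2\rangle$ gives an improvement over the single wavelength, at the same purity, of
\begin{equation}
\frac{3}{2\sqrt{(2+q)(1-q)}}\approx\sqrt{\frac{3}{8\eta}} .
\end{equation}
We read the 0.5\% quoted in Ref.~\cite{Wen} as $\eta=0.005$. The gain is then 8.7, at $r\approx17$, before the geometric correction.

Balancing the colors becomes easier as $r$ grows. With a $|1,1\rangle$ target, each color alone gives $|2,2\rangle$ a lattice of depth $V/r$. At $r=10$, a 1\% error in the intensity ratio or a 10 mrad error in the relative lattice phase leaves a residual depth of $10^{-3}V$. The hyperfine and counter-rotating terms omitted from Eq.~(\ref{U}) change the required ratio slightly. They do not prevent cancellation, which needs only that the two spectator shifts have the same sign.

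The ratio and phase can be set by nulling the Kapitza-Dirac diffraction of the spectator, the signal used in Ref.~\cite{Wen}. Equation~(\ref{main}) applies to this measurement directly, since it includes the motion. A pulse that leaves the spectator undiffracted and empties the zeroth order of the target has $C=0$. It must therefore have $\sqrt{N_aN_b}\ge\Gamma/K\approx1.0\times10^{-6}$, whatever its shape and spectrum.

\section{Conclusion}

We have generalized the scalar-vector tune-out condition to arbitrary spectra and found the least scattering for every pair of ground sublevels in weak fields. A two-color lattice attains the minimum for the spectator. For the stretched state it lowers the scattering by a factor $r$ relative to the tune-out wavelength, which no single-frequency lattice can match. We have also shown that strong fields and microwave dressing cannot pass the sharp limit~(\ref{pot}).

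That limit is approached by the two stretched states when their rates are very unequal. For other pairs, or for comparable rates, we have not determined how much of the gap between Eqs.~(\ref{front}) and (\ref{pot}) strong optical fields can close. Our bounds assume the $5S$--$5P$ model with a fixed decay rate. They do not apply at detunings comparable to the optical frequency, where the photon density of states changes~\cite{Moore}, or to schemes based on magnetic gradients~\cite{Jotzu}.

\begin{thebibliography}{99}
\bibitem{Mandel} O. Mandel \textit{et al.}, Phys. Rev. Lett. \textbf{91}, 010407 (2003).
\bibitem{Krinner} L. Krinner \textit{et al.}, Nature \textbf{559}, 589 (2018).
\bibitem{Meng} Z. Meng \textit{et al.}, Nature \textbf{615}, 231 (2023).
\bibitem{McKay} D. McKay and B. DeMarco, New J. Phys. \textbf{12}, 055013 (2010).
\bibitem{LeBlanc} L. J. LeBlanc and J. H. Thywissen, Phys. Rev. A \textbf{75}, 053612 (2007).
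\bibitem{Arora} B. Arora, M. S. Safronova, and C. W. Clark, Phys. Rev. A \textbf{84}, 043401 (2011).
\bibitem{Leonard} R. H. Leonard, A. J. Fallon, C. A. Sackett, and M. S. Safronova, Phys. Rev. A \textbf{92}, 052501 (2015).
\bibitem{Schmidt} F. Schmidt \textit{et al.}, Phys. Rev. A \textbf{93}, 022507 (2016).
\bibitem{Wen} K. Wen, Z. Meng, L. Wang, L. Chen, L. Huang, P. Wang, and J. Zhang, J. Opt. Soc. Am. B \textbf{38}, 3269 (2021); arXiv:2109.05670.
\bibitem{Fallon} A. J. Fallon, E. R. Moan, E. A. Larson, and C. A. Sackett, Phys. Rev. A \textbf{105}, L030802 (2022); arXiv:2201.10435.
\bibitem{Wineland} D. J. Wineland \textit{et al.}, Phil. Trans. R. Soc. Lond. A \textbf{361}, 1349 (2003); R. Ozeri \textit{et al.}, Phys. Rev. A \textbf{75}, 042329 (2007).
\bibitem{Onofrio} R. Onofrio and C. Presilla, Phys. Rev. Lett. \textbf{89}, 100401 (2002).
\bibitem{Grimm} R. Grimm, M. Weidem\"uller, and Yu. B. Ovchinnikov, Adv. At. Mol. Opt. Phys. \textbf{42}, 95 (2000).
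\bibitem{Gordon} J. P. Gordon and A. Ashkin, Phys. Rev. A \textbf{21}, 1606 (1980).
\bibitem{Mitchison} G. Mitchison and S. Massar, Phys. Rev. A \textbf{63}, 032105 (2001); S. Massar, G. Mitchison, and S. Pironio, Phys. Rev. A \textbf{64}, 062303 (2001).
\bibitem{Wesenberg} J. H. Wesenberg, K. M{\o}lmer, L. Rippe, and S. Kr\"oll, Phys. Rev. A \textbf{75}, 012304 (2007).
\bibitem{Hope} J. J. Hope and J. D. Close, Phys. Rev. A \textbf{71}, 043822 (2005).
\bibitem{Moore} I. D. Moore \textit{et al.}, Phys. Rev. A \textbf{107}, 032413 (2023).
\bibitem{Jotzu} G. Jotzu \textit{et al.}, Phys. Rev. Lett. \textbf{115}, 073002 (2015).
\end{thebibliography}

\end{document}
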